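\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\We}{W_{\emptyset}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{The modular Serre correspondence via splittings}
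\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jardim and Mu showed that the moduli space of rank 2 semistable pairs on a smooth projective threefold maps to the Gieseker moduli space in the first stability chamber and to a Hilbert scheme in the last one. We give a short direct proof. Every stability inequality compares the parameter with a polynomial attached to a sum of two rank 1 sheaves. This observation determines the walls and both extreme chambers, and it reduces the finiteness of the set of walls to the ascending chain condition for ideals. We also derive their description of the first wall-crossings on $\PP^3$ from one explicit family of pairs.
\end{abstract}

\maketitle

\section{Introduction}

The Serre correspondence \cite{Ha78} trades a rank 2 sheaf with a section for a subscheme of codimension 2 with an extension class. On a curve, Thaddeus \cite{Th} linked extension classes to rank 2 bundles by varying the stability condition on pairs. On threefolds, Gholampour and Kool \cite{GK} combined the correspondence with wall-crossing. Jardim and Mu \cite{JM} then realized it by morphisms between moduli spaces, and their theorem has since been applied in \cite{AJO}. The purpose of this paper is to simplify its proof.

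Let $(X,\cO_X(1))$ be a smooth polarized projective threefold over an algebraically closed field $\kappa$ of characteristic 0. Fix a line bundle $L$ and a rank 2 Chern character $v$, up to numerical equivalence, with Hilbert polynomial $P$. A \emph{pair} $(E,s)$ is a torsion-free sheaf $E$ of class $v$ and determinant $L$, with a section $s\neq0$. Order $\mathbb{Q}[t]$ lexicographically and let $\delta>0$ be a polynomial. The pair is \emph{$\delta$-semistable} if every subsheaf $0\neq F\subsetneq E$ satisfies
\begin{equation}\label{eq:def}
\frac{P_F+\epsilon_F\,\delta}{\rk F}\le\frac{P+\delta}{2},
\end{equation}
where $\epsilon_F=1$ if $s\in H^0(F)$ and $\epsilon_F=0$ otherwise. It is \emph{$\delta$-stable} if all these inequalities are strict. A \emph{wall} is a value of $\delta$ at which some pair is semistable but not stable.

We write $\cS^\delta$, $\cG$ and $\cH$ for the moduli space of $\delta$-semistable pairs, the Gieseker moduli space for class $v$ and determinant $L$, and the Hilbert scheme of $X$ for the polynomial $\tilde P=P_{\cO_X}+P_{L^\vee}-P_{E\otimes L^\vee}$. The \emph{collapsing wall} is $\We=P-2P_{\cO_X}$. Finally, $\PP V$ is the space of lines in $V$.

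\begin{mthm}[{\cite[Main Theorem 1 and Theorem 3.13]{JM}}]\label{thm:1}
There are finitely many walls, and no pair is $\delta$-semistable for $\delta>\We$. Suppose that $\We>0$. Let $W_G$ and $W_T$ be the smallest and the largest wall in $(0,\We)$; if there is none, put $W_G=\We$ and $W_T=0$.
\begin{enumerate}
\item For $\delta\in(0,W_G)$, there is a morphism $\Psi:\cS^\delta\to\cG$ sending $(E,s)$ to $E$. Its fiber over a stable sheaf $E$ is $\PP H^0(E)$.
\item For $\delta\in(W_T,\We)$, there is a morphism $\Gamma:\cS^\delta\to\cH$ sending $(E,s)$ to the subscheme $Y$ with $\coker(s)\simeq\cI_Y\otimes L$. Its fiber over $Y$ is $\PP\Ext^1(\cI_Y\otimes L,\cO_X)$ whenever $\cO_X\oplus(\cI_Y\otimes L)$ has class $v$.
\end{enumerate}
\end{mthm}

The fibers are scheme-theoretic. The condition on $Y$ in (2) is automatic when $X$ has Picard number 1, and the fiber is empty when it fails.

The proof in \cite{JM} makes separate estimates for $\delta$ near $0$ and near $\We$. It uses He's finiteness theorem for coherent systems \cite[Theorem 4.2]{He} to obtain the chambers, and Koll\'ar's result on double duals in families \cite[Lemma 6.13]{Ko} to obtain $\Gamma$. Our proof needs neither the estimates nor these two results. A single criterion, Lemma \ref{lem:key}, identifies the walls and describes both extreme chambers completely.

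\medskip

The second theorem of \cite{JM} concerns $X=\PP^3$ and $L=\cO(c)$. Suppose that $\tilde P$ is the Hilbert polynomial of a plane curve of degree $e$ together with $l\ge0$ points. We work in the range $c\ge2$ and $d:=e-c+1\ge1$ considered in \cite[Section 5]{JM}, and set
\[
W_i=2P_{\cO(c-1)}-P-2i,\qquad 0\le i\le l.
\]
Let $\cH_{pl}\subset\cH$ be the locus of schemes $Y$ whose pure one-dimensional part $C$ lies in a plane $\{h=0\}$. The \emph{residual scheme} of $Y$, with ideal $(\cI_Y:h)$, has length at most $l$. Let $\cZ_i\subset\cH_{pl}$ be the locus where this length is $i$.

Let $\cX$ be the preimage under $\Gamma$ of the locus where $Y$ is the union of $C$ and $l$ distinct points off its plane, and let $\cT^\delta$ be the closure of $\cX$ in $\cS^\delta$. If $\cH_{pl}$ is irreducible, as is assumed in \cite{JM}, then $\cT^\delta$ is the proper transform of $\Gamma^{-1}(\cH_{pl})$. As in \cite{JM}, a \emph{flip} is a birational map given by two small contractions onto the same variety.

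\begin{mthm}[{\cite[Main Theorem 2]{JM}}]\label{thm:2}
The $l+1$ largest walls below $\We$ are $W_0>\dots>W_l$. As $\delta$ decreases across $W_i$:
\begin{enumerate}
\item among the pairs that are stable in $(W_T,\We)$, those that lose stability at $W_i$ are exactly the ones lying over $\cZ_i$;
\item an open subscheme of $\cT^\delta$ undergoes a flip if $i\le l-2$, undergoes a divisorial contraction if $i=l-1$, and is removed if $i=l$;
\item if $\cS^\delta$ is connected above $W_i$, then it is connected or empty below $W_i$.
\end{enumerate}
\end{mthm}

Our proof replaces the extension groups of coherent systems and the elementary modifications used in \cite{JM} by ordinary extension groups and an explicit family. Remark \ref{rem:scope} compares the two formulations.

Several ingredients are borrowed. The use of rank 1 subsheaves to describe chambers and flips follows Thaddeus' treatment of curves \cite{Th}. Our finiteness argument rests on the well-ordering of Hilbert polynomials, which goes back to Sit; see \cite[Corollary 3.6]{AP}. Embedding a family of rank 1 sheaves in a line bundle is a standard device \cite{Ko,PT}. In Section \ref{sec:P3} we move embedded points as Chen and Nollet do \cite{CN}, and we use Borel-fixed points as in \cite{Ha66}.

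Section \ref{sec:pairs} treats the stability of a single pair. Section \ref{sec:moduli} passes to families and completes the proof of Main Theorem \ref{thm:1}. Main Theorem \ref{thm:2} is proved in Section \ref{sec:P3}.

\section{Rank 2 pairs}\label{sec:pairs}

Replacing $\cO_X(1)$ by its $k$-th power substitutes $kt$ for $t$, which preserves the order on $\mathbb{Q}[t]$. We may therefore assume that $\cO_X(1)$ embeds $X$ in $\PP^n$.

\subsection{Splittings and stability}

\begin{definition}
A \emph{splitting} $(A,\sigma,B)$ consists of torsion-free sheaves $A,B$ of rank 1 and a nonzero section $\sigma$ of $A$, such that $A\oplus B$ has class $v$ and determinant $L$. Its \emph{value} is
\[
w=P_B-P_A=P-2P_A=2P_B-P.
\]
\end{definition}

Since $\sigma:\cO_X\to A$ is injective, we have
\begin{equation}\label{eq:max}
w\le\We,\quad\text{with equality if and only if $\sigma$ is an isomorphism.}
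\end{equation}

Let $(E,s)$ be a pair. A rank 1 subsheaf $F\subset E$ is \emph{saturated} if $E/F$ is torsion-free. Two distinct saturated rank 1 subsheaves meet in zero, and exactly one of them, denoted $F_s$, contains $s$. Each of them gives a splitting: $(F_s,s,E/F_s)$ for $F_s$, and $(E/F,\,s\bmod F,\,F)$ for $F\ne F_s$. We denote the values by
\[
w(F_s)=P-2P_{F_s}\qquad\text{and}\qquad w(F)=2P_F-P .
\]

\begin{lemma}\label{lem:key}
A pair $(E,s)$ is $\delta$-semistable if and only if
\[
\delta\le w(F_s)\quad\text{and}\quad w(F)\le\delta\ \text{ for all saturated $F\neq F_s$ of rank 1.}
\]
It is $\delta$-stable if and only if these inequalities are strict. The walls are exactly the positive values of splittings.
\end{lemma}

\begin{proof}
A proper subsheaf of rank 2 satisfies \eqref{eq:def} strictly, and saturating a subsheaf of rank 1 can only increase the left side of \eqref{eq:def}. For saturated subsheaves of rank 1, \eqref{eq:def} rearranges to the stated inequalities. In particular, every wall is a value.

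Conversely, let $(A,\sigma,B)$ have value $w>0$. In the pair $(A\oplus B,\sigma)$ we have $F_\sigma=A$, with value $w$. Every other saturated $F$ embeds in $B$, so $w(F)\le w$. Hence this pair is strictly $w$-semistable.
\end{proof}

\subsection{Finiteness of the set of walls}

We use Macaulay's theorem \cite[Theorem 6.3.1]{HH}: for a homogeneous ideal $I\subset\kappa[x_0,\dots,x_n]$, the spans of the $\dim I_k$ lexicographically largest monomials of degree $k$, for $k\ge0$, form an ideal $I^{\rm lex}$.

\begin{proposition}\label{prop:finite}
There are finitely many walls.
\end{proposition}

\begin{proof}
Let $(A,\sigma,B)$ have positive value, so that $\deg A\le\frac12\deg L$. The section $\sigma$ of the line bundle $A^{\vee\vee}$ defines an effective divisor $D$, with $A\subset\cO_X(D)$ and $B\subset L(-D)\subset L$. For a finite linear projection $\pi:X\to\PP^3$ we have $D\le\pi^*\pi_*D$, so $\cO_X(D)$ embeds in $\cO_X(\deg A)$. Thus there is an integer $m$, depending only on $L$, such that $A(-m)$ and $B(-m)$ are both isomorphic to ideal sheaves on $X$.

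An infinite set of walls would contain a strictly monotone sequence. Along it, either $P_B=(P+w)/2$ or $P_A=(P-w)/2$ increases strictly. Taking preimages in $\cO_{\PP^n}$, we get homogeneous ideals $I_1,I_2,\dots$ whose own Hilbert polynomials increase strictly. Then $I_j^{\rm lex}\subsetneq I_{j+1}^{\rm lex}$ in all large degrees. The associated ideal sheaves form an infinite strictly ascending chain on $\PP^n$, which is impossible.
\end{proof}

\subsection{The extreme chambers}

Call a pair \emph{saturated} if $\coker(s)$ is torsion-free, and \emph{split} if $s:\cO_X\to E$ has a left inverse.

\begin{proposition}\label{prop:chambers}
No pair is $\delta$-semistable for $\delta>\We$. Moreover:
\begin{enumerate}
\item For $\delta\in(0,W_G)$, a pair is $\delta$-semistable if and only if $E$ is Gieseker semistable and $2P_{F_s}<P$. This holds for every $s\ne0$ if $E$ is stable.
\item For $\delta\in(W_T,\We)$, a pair is $\delta$-semistable if and only if it is saturated and not split.
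\end{enumerate}
\end{proposition}

\begin{proof}
Semistability gives $\delta\le w(F_s)\le\We$, which proves the first claim.

In case (1) no value lies in $(0,\delta]$. The conditions of Lemma \ref{lem:key} therefore read $w(F_s)>0$ and $w(F)\le0$, that is, $2P_{F_s}<P$ and $2P_F\le P$.

In case (2) no value lies in $[\delta,\We)$, so they read $w(F_s)=\We$ and $w(F)\neq\We$. By \eqref{eq:max}, the first says that $s$ generates $F_s$, so that the pair is saturated. The second says that no composite $\cO_X\to E\to E/F$ is an isomorphism, so that the pair is not split.
\end{proof}

\section{Moduli spaces and the two morphisms}\label{sec:moduli}

\subsection{Families of pairs}

All schemes are of finite type over $\kappa$. A family of pairs over $T$ is a $T$-flat sheaf $\mathbf E$ on $X\times T$ with a section $\mathbf s$, such that the fibers are pairs and $\det\mathbf E\simeq L\boxtimes M$ for a line bundle $M$ on $T$. Isomorphisms of families must preserve $\mathbf s$. We recall three standard facts.

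\begin{itemize}
\item[(a)] The space $\cS^\delta$ is a projective coarse moduli space, whose points are the S-equivalence classes of $\delta$-semistable pairs. Stability is open in families, and the stable locus is a fine moduli space \cite[Theorem 3.8]{Wa}, \cite[Theorem 1.1]{Lin}. In particular, $\cS^\delta$ is fine when $\delta$ is not a wall.
\item[(b)] A flat family of semistable sheaves of class $v$ and determinant $L$ induces a morphism $T\to\cG$. If this morphism factors through the reduced point given by a stable sheaf $E$, the family has the form $E\boxtimes M$. Indeed, the quotient map defining the Gieseker moduli space is a principal $\mathrm{PGL}$-bundle over the stable locus \cite[Theorem 4.3.4, Corollary 4.3.5]{HL}.
\item[(c)] A map of $T$-flat coherent sheaves on $X\times T$ that is injective on every fiber is injective, with $T$-flat cokernel \cite[Theorem 22.5]{Ma}.
\end{itemize}

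\subsection{Proof of Main Theorem \ref{thm:1}}

The assertions on walls are contained in Propositions \ref{prop:finite} and \ref{prop:chambers}. It remains to construct the morphisms and compute their fibers.

\begin{proof}[Proof of (1)]
By Proposition \ref{prop:chambers}(1), the universal sheaf over $\cS^\delta$ is a family of semistable sheaves. It induces $\Psi$.

Let $E$ be stable. By (b) and the same proposition, a $T$-point of $\Psi^{-1}(E)$ is a sheaf $E\boxtimes M$ with any section that is nonzero on every fiber. Since $E$ is simple, the isomorphism classes of such data are the line subbundles $M^\vee\subset H^0(E)\otimes\cO_T$. Hence the fiber is $\PP H^0(E)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(\mathbf E,\mathbf s)$ be a family of $\delta$-semistable pairs over $T$. By (c) and Proposition \ref{prop:chambers}(2), $\mathbf I=\coker(\mathbf s)$ is a flat family of torsion-free sheaves of rank 1. Its determinant is the line bundle $\det\mathbf E=L\boxtimes M$.

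Let $j:U\to X\times T$ be the open set where $\mathbf I$ is locally free. By flatness, it meets each fiber in the locally free locus of the restriction of $\mathbf I$, whose complement has codimension at least 2. As $X$ is smooth, $\cO_{X\times T}$ has depth at least 2 outside $U$, so $j_*\cO_U=\cO_{X\times T}$ \cite[6.3.1 and 5.10.5]{EGA}. The identification $\mathbf I|_U=(\det\mathbf I)|_U$ therefore extends uniquely to a map
\[
\mathbf I\longrightarrow j_*\big((\det\mathbf I)|_U\big)=\det\mathbf I .
\]
On each fiber this map is generically an isomorphism and has torsion-free source, so it is injective. By (c), it identifies $\mathbf I$ with $\cI_{\mathbf Y}\otimes(L\boxtimes M)$ for a $T$-flat subscheme $\mathbf Y\subset X\times T$, whose fibers have Hilbert polynomial $\tilde P$. By uniqueness, the construction commutes with base change. This defines $\Gamma$.

Now fix $Y$ as in the statement. Uniqueness also shows that $\mathbf Y=Y\times T$ if and only if $\mathbf I\simeq(\cI_Y\otimes L)\boxtimes M$. By Proposition \ref{prop:chambers}(2), the $T$-points of $\Gamma^{-1}(Y)$ are thus the extensions
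\[
0\to\cO_{X\times T}\to\mathbf E\to(\cI_Y\otimes L)\boxtimes M\to0
\]
that split on no fiber. We have $\Hom(\cI_Y\otimes L,\cO_X)=0$, because a nonzero map would be injective while $P_{\cI_Y\otimes L}-P_{\cO_X}=\We>0$. By the K\"unneth formula, the extensions are classified by $V\otimes H^0(T,M^\vee)$, where $V=\Ext^1(\cI_Y\otimes L,\cO_X)$. Since $\cI_Y$ is simple, the isomorphism classes of the families above are the line subbundles $M\subset V\otimes\cO_T$. Hence the fiber is $\PP V$.
\end{proof}

\begin{remark}
The proof works in any dimension. It is also unchanged if one fixes only $P$ and $L$, in which case $\tilde P$ is locally constant on $\cS^\delta$. In \cite{JM}, the walls for $v$ are defined without fixing the determinant. This gives the same set, since $B$ can be twisted by a numerically trivial line bundle.
\end{remark}

\section{Walls on $\PP^3$ defined by finite schemes}\label{sec:P3}

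We now use the notation of Main Theorem \ref{thm:2}. For a given $i$ we put $r=l-i$. For a plane $H$, let $N=h^0(\cO_H(e))\ge6$ and $N'=h^0(\cO_H(d))$.

\subsection{The walls and the strata}

By \eqref{eq:max}, a splitting of value $w<\We$ has $c_1(A)\ge1$, so $B$ embeds in $\cO(c-1)$. Hence $w\ge W_l$ exactly when $B=\cI_R(c-1)$ for a finite scheme $R$ of length $i\le l$, and then $w=W_i$. In this case $\sigma$ is a linear form $h$, and $A/\sigma$ is a twisted ideal sheaf on the plane $H=\{h=0\}$. Comparing with $P=P_{\cO}+P_{\cO(c-1)}+P_{\cO_H(1-d)}-l$, we find
\begin{equation}\label{eq:A}
A/\sigma\simeq\cI_{Q/H}(1-d),\qquad 0\to A\to\cI_D(1)\to\cO_Q\to0,
\end{equation}
where $D=\{h=g=0\}$ has degree $d$ and $Q\subset H$ has length $r$. So the splittings of value $W_i$ correspond to the quadruples $(H,D,Q,R)$. Their value is positive because $c\ge2$ and $d\ge1$. By Lemma \ref{lem:key}, this proves the first sentence of Main Theorem \ref{thm:2}. We will also use that, by Serre duality,
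\begin{equation}\label{eq:van}
\Ext^1(B,\cO(k))=0\quad\text{for all }k.
\end{equation}

\begin{proof}[Proof of Main Theorem \ref{thm:2}(1)]
Let $(E,s)$ be saturated and not split, with cokernel $\cI_Y(c)$. By Lemma \ref{lem:key}, it loses stability at $W_i$ exactly when $W_i$ is the largest value $w(F)$ with $F\neq F_s$.

If $w(F)=W_j$, then $F=\cI_R(c-1)$ with $R$ of length $j$, and the injection $F\to\cI_Y(c)$ is multiplication by a linear form $h$. Thus $\cI_R\subset(\cI_Y:h)$, and $Y\in\cZ_i$ for some $i\le j$. Conversely, let $Y\in\cZ_i$ have residual scheme $R$. By \eqref{eq:van}, the map $h:\cI_R(c-1)\to\cI_Y(c)$ lifts to $E$, and the saturation of its image has value at least $W_i$. So the largest value is $W_i$ if and only if $Y\in\cZ_i$. In the corresponding quadruple, $H$ and $R$ are the plane and the residual scheme of $Y$.
\end{proof}

\subsection{The fibers of the wall-crossing morphisms}

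Fix $i$, and let $\cS^+$, $\cS^0$ and $\cS^-$ be the moduli spaces just above, at, and just below $W_i$. Lemma \ref{lem:key} and (a) give morphisms $\Phi^\pm:\cS^\pm\to\cS^0$ that are isomorphisms over the stable locus. The complement $\Sigma$ of this locus is the bijective image of the projective scheme of quadruples. A pair in $\cS^\pm$ lying over the point $(A,\sigma,B)$ of $\Sigma$ is an extension
\[
(+)\quad 0\to B\to E\to A\to0,\ \ s\mapsto\sigma;\qquad
(-)\quad 0\to A\to E\to B\to0,\ \ s=\sigma .
\]
Conversely, in such an extension every other saturated rank 1 subsheaf embeds in the quotient. Lemma \ref{lem:key} then shows that the pair is stable on the corresponding side unless the sequence splits compatibly with the sections. Dividing by $s$ identifies the extensions of type $(+)$ with the extensions of $A/\sigma$ by $B$. In both cases the subsheaf is determined by the pair, and $A$ and $B$ are simple. The fibers of $\Phi^+$ and $\Phi^-$ are therefore the bijective images of
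\[
\PP\Ext^1(A/\sigma,B)\qquad\text{and}\qquad\PP\Ext^1(B,A).
\]

\begin{lemma}\label{lem:ext}
Let $m=c+d-5$. Then $\Ext^1(B,\cI_D(1))$ is dual to the cokernel of $H^0(\cO_{\PP^3}(m))\to H^0(\cO_{R\cap D}(m))$. If $R\cap H=\emptyset$, then
\[
\Ext^1(A/\sigma,B)\simeq H^0(\cO_H(e)),\qquad \Ext^1(B,A)\simeq\Hom(B,\cO_Q)\simeq\kappa^r .
\]
\end{lemma}

\begin{proof}
Apply $\Hom(B,-)$ to $0\to\cO(-d)\to\cO\oplus\cO(1-d)\to\cI_D(1)\to0$. By \eqref{eq:van} and Serre duality, $\Ext^1(B,\cI_D(1))$ is dual to the cokernel of
\[
(g,h):H^1(\cI_R(m-d))\oplus H^1(\cI_R(m-1))\to H^1(\cI_R(m)).
\]
Since $H^1(\cI_R(k))$ is the cokernel of $H^0(\cO(k))\to H^0(\cO_R(k))$, the first claim follows.

Suppose that $R\cap H=\emptyset$. Then $\Hom(B,\cI_D(1))=\Ext^1(B,\cI_D(1))=0$, and \eqref{eq:A} gives $\Ext^1(B,A)$. Finally, $A/\sigma$ is supported away from $R$, and $\Ext^1$ and $\Ext^2$ from $\cO_Q$ to a line bundle vanish. Hence $\Ext^1(A/\sigma,B)\simeq\Ext^1(\cO_H(1-d),\cO(c-1))\simeq H^0(\cO_H(e))$.
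\end{proof}

\subsection{Birational transformations}

Let $\mathcal C$ be the Hilbert scheme of plane curves of degree $e$, which is smooth of dimension $N+2$. Let $\cQ\to\mathcal C$ be the relative Quot scheme of length $l$ quotients $\cI_C\to\cI_C/\cI_Y$. A curve $C$, and any first order deformation of it, is determined by its restriction to the complement of a finite set. So the proper map $\cQ\to\cH$ is a closed embedding, with image $\cH_{pl}$.

For $Y\in\cH_{pl}$, the Koszul resolution of $\cI_C$ gives
\[
\Ext^1(\cI_Y(c),\cO)\simeq\Ext^1(\cI_C(c),\cO)\simeq H^0(\cO_H(d)).
\]
Thus every fiber of the proper map $\Gamma$ over $\cH_{pl}$ is $\PP^{N'-1}$. It follows that $\cX$ is irreducible of dimension $N+N'+3l+1$, and that it is dense in $\Gamma^{-1}(\cH_{pl})$ when $\cH_{pl}$ is irreducible.

Let $\Sigma^\circ\subset\Sigma$ be the open set where $Q$ and $R$ are reduced and $R\cap H=\emptyset$. It has dimension $N'+2+3l-r$. Put $\Delta^\pm=(\Phi^\pm)^{-1}(\Sigma^\circ)$, and let $\cT^\pm$ be the closure of $\cX$ in $\cS^\pm$.

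\begin{lemma}\label{lem:family}
We have $\Delta^\pm\subset\cT^\pm$. Every pair in $\Delta^+$ is saturated, and its curve $Y$ satisfies $\cI_C/\cI_Y\simeq\cO_{Q\cup R}$ for a curve $C\subset H$.
\end{lemma}

\begin{proof}
Fix a point of $\Sigma^\circ$. Choose coordinates so that $h=x_0$ and $(1:0:0:0)$ lies on no line joining $Q$ to $R$. Write the points of $Q$ as $(0:u_j)$ with $u_j\in\kappa^3$, and take $g\in\kappa[x_1,x_2,x_3]$. For a form $f\in\kappa[x_1,x_2,x_3]$ of degree $e$, let
\[
G_f=\coker\Big(\cO(-d)\xrightarrow{(g,\,f,\,x_0)}\cO\oplus\cO(c-1)\oplus\cO(1-d)\Big).
\]
This sheaf is torsion-free because $g$ and $x_0$ are coprime. For $\lambda\in\kappa^r$, let $E_{f,\lambda}\subset G_f$ consist of the local sections $(\alpha,\beta,\gamma)$ with
\[
x_0\beta-f\gamma=0\ \text{ on }R,\qquad
\lambda_j\beta+\gamma=0\ \text{ at the vector }(-\lambda_jf(u_j),u_j),\quad 1\le j\le r.
\]
The triple $(g,f,x_0)$ satisfies these conditions, so they are well defined on $G_f$. They are nontrivial conditions at $l$ distinct points. Hence the sheaves $E_{f,\lambda}$, with $s=(1,0,0)$, form a flat family over an affine space.

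We have $G_0=\cI_D(1)\oplus\cO(c-1)$, and $E_{0,\lambda}$ is the pullback of the sequence \eqref{eq:A} along $-\lambda:B\to\cO_Q$. Also, $G_f/s$ is the extension of $\cO_H(1-d)$ by $\cO(c-1)$ with class $f$, up to sign, so $E_{f,0}$ is the extension of type $(+)$ with that class. By Lemma \ref{lem:ext}, the family contains both fibers over our point of $\Sigma^\circ$.

For $f\neq0$, the map $x_0\beta-f\gamma$ identifies $G_f/s$ with $\cI_C(c)$, where $C=\{x_0=f=0\}$. This proves the second claim. For general $(f,\lambda)$, all $l$ points lie off $H$. Since stability is open and split pairs are unstable, every stable member of the family is a limit of pairs in $\cX$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:2}(2)]
Suppose first that $r=0$. By part (1) and its proof, the open subscheme $\cX\subset\cT^+$ becomes unstable and lies over $\Sigma^\circ$. Nothing replaces it, since $\Delta^-=\emptyset$ by Lemma \ref{lem:ext}.

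Now let $r\ge1$, so that the pairs in $\cX$ are $W_i$-stable. Let $V^\pm\subset\cT^\pm$ be the complement of the preimage of $\Sigma\setminus\Sigma^\circ$. The maps $\Phi^\pm$ send $V^\pm$ properly onto the same variety, and they are isomorphisms outside $\Delta^\pm$. By Lemmas \ref{lem:ext} and \ref{lem:family} and the dimensions above:
\begin{itemize}
\item $\Delta^+$ has codimension $r$ in $V^+$, and its fibers have dimension $N-1$;
\item $\Delta^-$ has codimension $N$ in $V^-$, and its fibers have dimension $r-1$.
\end{itemize}
For $r\ge2$ both contractions are small, so $V^+\dashrightarrow V^-$ is a flip.

For $r=1$, we check that $V^+$ is smooth along $\Delta^+$. Take a pair in $\Delta^+$, with curve $Y$. Exactly one of the $l$ points of $Q\cup R$ lies in $H$. So near $Y$, the scheme $\cQ$ is \'etale locally the product of $(\PP^3)^{l-1}$ with the blow-up of $\PP^3\times\mathcal C$ along the smooth universal curve. In particular it is smooth. Near our pair, $V^+$ is a subvariety of $\Gamma^{-1}(\cQ)$, by openness of stability. The fibers of $\Gamma$ are smooth by Main Theorem \ref{thm:1}, so the tangent space of $V^+$ has dimension at most $\dim_Y\cQ+N'-1=\dim V^+$.

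Since $\Phi^-$ is finite on $V^-$, the closure of the graph of $V^+\dashrightarrow V^-$ is finite and birational over $V^+$. By smoothness along $\Delta^+$, it is isomorphic to $V^+$. We obtain a morphism $V^+\to V^-$ that contracts the divisor $\Delta^+$ onto $\Delta^-$.
\end{proof}

\subsection{Connectedness}

Deleting an open subset of one component can disconnect a scheme, so the last wall needs a separate argument.

\begin{lemma}\label{lem:conn}
For $i=l$, the locus $\Sigma'\subset\Sigma$ where $\Ext^1(B,A)\neq0$ is connected or empty.
\end{lemma}

\begin{proof}
Here $A=\cI_D(1)$. By Lemma \ref{lem:ext}, $\Sigma'$ corresponds to the triples $(H,D,R)$ such that $R\cap D$ fails to impose independent conditions on forms of degree $m$. This set is projective by semicontinuity, and it is $\mathrm{GL}_4$-invariant. By Borel's fixed point theorem, each connected component contains a triple fixed by the triangular group. For such a triple, $H=\{x_0=0\}$, $D=\{x_0=x_1^d=0\}$, and $R$ is supported at $(0:0:0:1)$.

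Let $k$ be the length of $R\cap\ell$, where $\ell=\{x_0=x_1=0\}$. In the chart $x_3=1$ of $H$, the ideal of $R\cap D$ is monomial, so it contains $x_2^k$. It is invariant under $x_2\mapsto x_2+tx_1$, so it contains $(x_1,x_2)^k$. The failure of independence now forces $k\ge b:=\max(m+2,1)$. Thus $R$ contains the subscheme $R_0\subset\ell$ of length $b$ supported at $(0:0:0:1)$.

Conversely, for this $H$ and $D$, every $R\supset R_0$ of length $l$ gives a point of $\Sigma'$. These schemes $R$ form a connected set. Indeed, they arise from $R_0$ in $l-b$ steps, each replacing an ideal sheaf $\cI$ by a subsheaf of colength 1, and the choices at each step form the connected projective scheme $\operatorname{Proj}\operatorname{Sym}\cI$. We have found a connected subset of $\Sigma'$ that meets every connected component.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:2}(3)]
Any $R$ can be moved off $H$ by $\mathrm{GL}_4$. By semicontinuity and Lemma \ref{lem:ext}, $\Phi^+$ is therefore surjective, and so is $\Phi^-$ when $i<l$. If $\cS^+$ is connected, then so is $\cS^0$.

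The map $\Phi^-$ is proper with connected fibers, so it is enough to show that its image $J$ is connected or empty. For $i<l$ we have $J=\cS^0$. For $i=l$ we have $\cS^0=J\cup\Sigma$ and $J\cap\Sigma=\Sigma'$. If $J$ were a disjoint union of two nonempty closed sets, Lemma \ref{lem:conn} would make one of them disjoint from $\Sigma$. This would disconnect $\cS^0$.
\end{proof}

\begin{remark}\label{rem:scope}
In \cite[Definition 5.6]{JM}, the strata are introduced as differences $\overline{\cX_i}\setminus\overline{\cX_{i-1}}$, where $\cX_i\subset\cZ_i$ is the locus on which the residual scheme misses the plane. They are then used through the residual scheme \cite[Remark 5.7, Lemma 5.9]{JM}. We took the second description as the definition, and we do not prove that the two agree. Since $\cZ_0\cup\dots\cup\cZ_i$ is closed, part (1) shows for either definition that the whole stratum is gone below $W_i$, and that $\cX_i$ disappears exactly at $W_i$.

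The flips in part (2) concern an open subscheme, as in \cite[Main Theorem 2]{JM}. We make no claim about the codimension of the exceptional loci over $\Sigma\setminus\Sigma^\circ$, which the wording of \cite[Theorem 5.17]{JM} also covers.
\end{remark}

\begin{example}
Let $v$ be the twist by $\cO(1)$ of the class $(2,0,-3,4)$. Then $(c,e,d,l)=(2,4,3,2)$, $N=15$ and $N'=10$, so $\dim\cX=32$. The flip at $W_0$ replaces a locus of dimension 30 by one of dimension 17. At $W_1$ a divisor is contracted with fibers $\PP^{14}$, and at $W_2$ the locus $\cX$ is removed. These numbers agree with \cite[Section 6.3]{JM}.
\end{example}

\begin{thebibliography}{Ha78}

\bibitem[AJO]{AJO} C. Almeida, M. Jardim and L. Oliveira, \emph{The moduli space of torsion-free sheaves with quasi-maximal third Chern class}, arXiv:2609.32668.

\bibitem[AP]{AP} M. Aschenbrenner and W. Y. Pong, \emph{Orderings of monomial ideals}, Fund. Math. 181 (2004).

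\bibitem[CN]{CN} D. Chen and S. Nollet, \emph{Detaching embedded points}, Algebra Number Theory 6 (2012).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[GK]{GK} A. Gholampour and M. Kool, \emph{Rank 2 wall-crossing and the Serre correspondence}, arXiv:1602.03113.

\bibitem[Ha66]{Ha66} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966).

\bibitem[Ha78]{Ha78} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\PP^3$}, Math. Ann. 238 (1978).

\bibitem[He]{He} M. He, \emph{Espaces de modules de syst\`emes coh\'erents}, Internat. J. Math. 9 (1998).

\bibitem[HH]{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

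\bibitem[JM]{JM} M. Jardim and D. Mu, \emph{Modular Serre correspondence via stable pairs}, arXiv:2501.08480.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem[Lin]{Lin} Y. Lin, \emph{Moduli spaces of stable pairs}, Pacific J. Math. 294 (2018).

\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009).

\bibitem[Th]{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).

\bibitem[Wa]{Wa} M. Wandel, \emph{Moduli spaces of semistable pairs in Donaldson--Thomas theory}, Manuscripta Math. 147 (2015).

\end{thebibliography}

\end{document}
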